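# Closest Permutations under Genome Rearrangements: Parameterized Hardness and Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closest permutation, or *center*, of a set of genomes minimizes the largest rearrangement distance to them. With the radius $d$ as parameter, finding a center is known to be fixed-parameter tractable for swaps, short block moves, block-interchanges and, since recently, the Ulam metric. For the two classical rearrangement operations, transpositions and reversals, the question has been open.

We answer it negatively. The problem is W[1]-hard for transpositions, for signed reversals and for unsigned reversals. Under the Exponential Time Hypothesis, the exponent of the $n^{O(d)}$ brute-force algorithm is optimal up to a constant factor.

In contrast, we show that the $k$-center problem is fixed-parameter tractable in $k+d$ for a class of distances that depend only on the cycle lengths of the breakpoint graph. The class contains the breakpoint and double-cut-and-join distances. As a consequence, whenever transposition centers of radius $d$ exist, centers of radius $11d/8+1$ can be found in FPT time.

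## 1 Introduction

Comparative genomics models a genome as a permutation of its genes and measures dissimilarity by counting large-scale mutations. A *reversal* turns a segment around, and a *transposition* exchanges two adjacent segments. To summarize a set $\Pi$ of genomes by one that is far from none of them, we look for a permutation $\sigma$ minimizing
$$\max_{\pi\in\Pi}\operatorname{dist}(\pi,\sigma).$$

The pairwise distances are well studied. The signed reversal distance is computable in polynomial time [13]. The unsigned reversal distance [4] and the transposition distance [3] are NP-hard. The center problem is NP-hard even for some easily computed distances, including swaps [15], breakpoints and block-interchanges [7]. Related genomes differ by few rearrangements, so the radius $d$ is a natural parameter.

For strings under the Hamming distance, Gramm, Niedermeier and Rossmanith [12] obtained an FPT algorithm by repeatedly moving a candidate towards an input that is too far away. Cunha, Sau and Souza [8] studied the parameterized center problem for five distances on permutations. They gave FPT algorithms for swaps, short block moves and block-interchanges, which leaves the transposition and breakpoint distances uncovered. Bai, Fomin, Golovach, More and Wietheger [2] recently proved fixed-parameter tractability for the Ulam metric, even with $k$ centers.

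An Ulam move is a transposition in which one of the two segments is a single element. The next step is therefore the following question, which to our knowledge has remained open.

> *Is finding a closest permutation under transpositions, or under reversals, fixed-parameter tractable in the radius?*

### 1.1 Centers under Rearrangements: Definitions and Main Results

We study the following problem for several distances, all defined in Section 2.

> **$k$-Center** under $\operatorname{dist}$
> *Input:* A set $\Pi$ of $m$ permutations of $[n]$, and positive integers $k$ and $d$.
> *Task:* Decide whether there are $k$ permutations of $[n]$ such that every $\pi\in\Pi$ has distance at most $d$ from one of them.

The centers need not belong to $\Pi$. They are signed if the distance is defined on signed permutations, and unsigned otherwise. We call the cases $k=1$ for transpositions and reversals **Transposition Center** and **Reversal Center**. Our main result is that both are W[1]-hard.

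| Distance | Previously known | This paper |
|---|---|---|
| Ulam | FPT by $k+d$ [2] | |
| block-interchange | FPT by $d$ for $k=1$ [8] | FPT by $k+d$ (Thm. 1) |
| breakpoint, double-cut-and-join | XP by $k+d$ | FPT by $k+d$ (Thm. 1) |
| transposition | XP by $k+d$ | W[1]-hard by $d$ for $k=1$ (Thm. 3) |
| signed and unsigned reversal | XP by $k+d$ | W[1]-hard by $d$ for $k=1$ (Thm. 4) |

*Table 1: Overview of the results. The XP entries follow by brute force.*

### 1.2 Contributions and Techniques for Cycle Distances

We start from the key idea of Bai et al. [2], which builds on [12]. They maintain *candidates* for the centers and use an uncovered input as a *guide*. The guide yields a short list of changes, one of which brings a candidate closer to a hypothetical center.

Rearrangements add a difficulty. A center may have to cut a genome in a place that no guide points to, merely in order to be a single chromosome. We therefore let a candidate have *floating* cuts, whose positions are undecided, and use guides to anchor them. This works for distances that add up a suitable function of the cycle lengths of the breakpoint graph. We call these *cycle distances*.

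**Theorem 1.** *For every cycle distance, $k$-Center can be solved in $(k+d)^{O(kd)}\cdot mn$ time.*

Cycle distances approximate the transposition and reversal distances. This gives an improvement on the factor 2 that is achieved by choosing centers from the input.

**Corollary 2.** *If $k$ centers of radius $d$ exist under transpositions, then $k$ centers of radius at most $11d/8+1$ can be found in $(k+d)^{O(kd)}\cdot mn$ time. For signed reversals the same holds with radius $3d/2+1$.*

### 1.3 Contributions and Techniques for Transpositions and Reversals

Theorem 1 rests on one property: a cycle distance notices a cut of the center only when it *coincides* with a cut of the input. The transposition and reversal distances also notice *between which* cuts of the input it lies. We show that this makes the floating cuts hard to place.

**Theorem 3.** *Transposition Center is W[1]-hard parameterized by $d$. Unless ETH fails, it has no $f(d)\cdot(mn)^{o(d)}$-time algorithm for any computable $f$.*

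We reduce from Clique. As in the lower bound of Bai et al. [2] for Ulam $k$-median, a vertex is selected by the position at which a special piece is inserted. For Ulam centers such positions can be found in FPT time, so reading them here requires a new mechanism.

Our mechanism is a *lock* on nine elements. It can be resolved in three transpositions only while one of its elements is inside a designated arc. The other transpositions carry this element around, and they can bring it into the arc precisely when the center avoids a given non-edge. As in the NP-hardness proof of Bulteau, Fertin and Rusu [3], the budget is so tight that every move must split a cycle. The lock is a ring of unoriented 3-cycles, of the kind analyzed by Elias and Hartman [11].

**Theorem 4.** *The statements of Theorem 3 also hold for Reversal Center, on signed as well as on unsigned permutations.*

Here the floating cuts must destroy hurdles, in the sense of Hannenhalli and Pevzner [13]. This turns the problem into one of stabbing intervals, similar in spirit to the W[1]-hard stabbing problems of Dom, Fellows and Rosamond [9].

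## 2 Preliminaries

**Rearrangements.** A *signed permutation* is an ordering of $[n]=\{1,\dots,n\}$ with a sign on each entry. Unsigned permutations are treated as having only positive signs. A transposition exchanges two adjacent intervals. A reversal reverses an interval and, in the signed setting only, flips its signs. We write $\operatorname{td}$ for the transposition distance and $\operatorname{rd}$ for the signed reversal distance.

**Breakpoint graphs.** We frame each permutation by $0$ and $n+1$. Every element of $[n]$ has a left and a right extremity, which trade places when it is negative. The frame elements have one extremity each. An *adjacency* joins the facing extremities of two consecutive entries. The $n+1$ adjacencies of $\pi$ form a perfect matching $M(\pi)$.

The *breakpoint graph* of $\pi$ and $\sigma$ is the multigraph $M(\pi)\cup M(\sigma)$. It splits into alternating cycles. The *length* of a cycle is its number of edges from $M(\pi)$, so cycles of length 1 are common adjacencies.

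**Cycle distances.** Let $\varphi$ be a fixed computable, nondecreasing, rational-valued function with $\varphi(1)=0$ and $\varphi(L)\ge L/4$ for $L\ge2$. Suppose that for all $L,L'\ge1$,
$$\varphi(L+L'-1)\le\varphi(L)+\varphi(L')\le\varphi(L+L'+1).\tag{1}$$
The *cycle distance* $\operatorname{dist}_\varphi(\pi,\sigma)$ is the sum of $\varphi(L)$ over the cycle lengths $L$ of the breakpoint graph. The following choices satisfy all conditions.

- $\varphi(L)=L$ for $L\ge2$ gives the breakpoint distance, that is, the number of adjacencies of $\pi$ missing from $\sigma$.
- $\varphi(L)=L-1$ gives the double-cut-and-join distance $\operatorname{dcj}$ [17], with each genome closed into a circle through its frame.
- $\varphi(L)=(L-1)/2$ gives the block-interchange distance of unsigned permutations [6].
- $\varphi(L)=\lfloor L/2\rfloor$ gives a quantity that we call $\operatorname{lb}$.

We use two published results.

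**Fact A** ([1] for the lower bound, [11, 16] for the upper bound). For unsigned permutations,
$$\operatorname{lb}\le\operatorname{td}\le 11\lfloor \operatorname{lb}/8\rfloor+\lfloor 3(\operatorname{lb}\bmod 8)/2\rfloor\le \tfrac{11}{8}\operatorname{lb}+1.$$

**Fact B** ([13]). For signed permutations, $\operatorname{rd}=\operatorname{dcj}+h+f$, where $f\in\{0,1\}$ and $h$ is the number of *hurdles*. Hurdles are certain unoriented components of the breakpoint graph. Every unoriented component that encloses no other one is a hurdle.

In particular, suppose that an interval of $\sigma$, possibly reversed, becomes an interval of $\pi$ by one transposition that leaves its first and last entries in place. Then the resulting cycle of length 3 is a hurdle.

**Cyclic permutations.** In Section 4 we use the algebraic view of rearrangements [14]. We identify $\pi_1\cdots\pi_n$ with the cycle $(0\ \pi_1\cdots\pi_n)$, and call a permutation *cyclic* if it has a single cycle. Products are composed from right to left. The *support* $\operatorname{supp}g$ is the set of elements moved by $g$. We write $\|g\|$ for the number of elements minus the number of cycles of $g$. The *arc* $(a,b]$ of a cyclic permutation starts right after $a$ and ends with $b$.

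For cyclic $\sigma$, the product $\sigma\cdot(a\ b\ c)$ is cyclic if and only if $a,b,c$ occur in this cyclic order in $\sigma$. We then call the 3-cycle *legal*. Its effect is to move the arc $(a,b]$ to directly after $c$. The legal 3-cycles are exactly the transpositions.

**Observation 5.** *Let $\sigma$ be cyclic, let $\operatorname{supp}g\subseteq U\neq\emptyset$, and let $\sigma_U$ be the cyclic order that $\sigma$ induces on $U$. Then $\sigma g$ is cyclic if and only if $\sigma_Ug$ is cyclic on $U$.*

*Proof.* Every cycle of $\sigma g$ meets $U$, and the next element of $U$ after $u\in U$ on such a cycle is $\sigma_U(g(u))$. ∎

**Observation 6.** *Let $\sigma,\tau$ be cyclic and $g=\sigma^{-1}\tau$. Then $\operatorname{td}(\sigma,\tau)\ge\|g\|/2$. If equality holds, then:*

1. *all cycles of $g$ have odd length;*
2. *every move of a shortest sequence from $\sigma$ to $\tau$ is supported inside one cycle of $g$;*
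3. *each 3-cycle of $g$ supports exactly one move, which is that 3-cycle.*

*Proof.* A move multiplies the remaining permutation by a 3-cycle. This increases the number of cycles by at most two, and by two only if one cycle is split into three. Under equality all moves are such splits. Each cycle of $g$ ends up as single points, and its number of pieces is odd throughout. A 3-cycle is split into three points only by cancelling it. ∎

**Parameterized complexity.** Clique asks for $K$ pairwise adjacent vertices in a graph $G$ on $[N]$. It is W[1]-hard parameterized by $K$ [10]. It has no $f(K)N^{o(K)}$-time algorithm unless the Exponential Time Hypothesis (ETH) fails [5]. We assume $2\le K<N$. A *non-edge* is a pair $(a,b)\in[N]^2$ with $ab\notin E(G)$, where $a=b$ is allowed.

## 3 The Complexity of $k$-Center under Cycle Distances

### 3.1 Candidates and Guides

Fix a permutation $\pi_0$ and number its adjacencies $0,\dots,n$. Any permutation $\sigma$ arises by cutting $\pi_0$ at the adjacencies $c_1<\dots<c_q$ that $\sigma$ lacks, and rearranging the inner segments. We call $q$ together with this rearrangement, signed if appropriate, the *shape* of $\sigma$.

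The matching $M(\sigma)$ is obtained from $M(\pi_0)$ by replacing the $q$ cut edges with a matching on their $2q$ ends. This matching depends only on the shape. If $\operatorname{dist}_\varphi(\pi_0,\sigma)\le d$, then $q\le4d$.

**Definition 7 (Candidate and estimate).** A *candidate* $\kappa$ consists of a *seed* $\pi_0$, a shape with $q\le4d$, and values for some of $c_1,\dots,c_q$ that extend to a strictly increasing sequence in $\{0,\dots,n\}$. The cuts without a value are *floating*. Each such extension defines a permutation, called a *completion* of $\kappa$.

For a permutation $\pi$, the *estimate* $\operatorname{est}(\kappa,\pi)$ is defined as follows. For each floating cut, add an edge on two new vertices to both $M(\pi_0)$ and $M(\pi)$, and let it serve as that cut edge. Rewire $M(\pi_0)$ according to the shape. Then sum $\varphi$ over the cycle lengths of the union of the two matchings.

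If no cut is floating, the estimate is the distance from $\pi$ to the unique completion.

**Lemma 8.** *Let the candidate $\kappa'$ arise from $\kappa$ by giving a floating cut the value $b$. Then $\operatorname{est}(\kappa',\pi)\le\operatorname{est}(\kappa,\pi)$. Equality holds if adjacency $b$ of the seed belongs to $M(\pi)$.*

*Proof.* Consider the graph defining $\operatorname{est}(\kappa,\pi)$. The added edge $e$ of the floating cut lies in the matching of $\pi$. The edge $e_b$ of adjacency $b$ lies in the rewired matching. The graph for $\kappa'$ is obtained by deleting $e$ and $e_b$ and identifying their corresponding ends.

If $e$ and $e_b$ lie on different cycles, of lengths $L$ and $L'$, these merge into one cycle of length $L+L'-1$. If they lie on the same cycle, of length $L$, it becomes one or two cycles of total length $L-1$. By (1) and monotonicity, the sum does not increase.

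If $e_b\in M(\pi)$, then we are in the first case with $L'=1$, and the sum is unchanged. ∎

**Lemma 9.** *Let $\sigma$ be a completion of $\kappa$ within distance $d$ of both the seed and a guide $\pi$. Suppose that $\operatorname{est}(\kappa,\pi)>d$. Then $\pi$ lacks at most $8d$ adjacencies of the seed, and $\sigma$ places some floating cut of $\kappa$ on one of them.*

*Proof.* The permutation $\sigma$ lacks at most $4d$ adjacencies of the seed, and $\pi$ lacks at most $4d$ adjacencies of $\sigma$. This gives the first claim. If $\sigma$ placed all floating cuts on adjacencies of $\pi$, then Lemma 8 would give $\operatorname{est}(\kappa,\pi)=\operatorname{dist}_\varphi(\sigma,\pi)\le d$. ∎

### 3.2 Fixed-Parameter Tractability by $k+d$

*Proof of Theorem 1.* The algorithm keeps a list of at most $k$ candidates, initially empty. If every input has estimate at most $d$ for some candidate, it outputs an arbitrary completion of each candidate. By Lemma 8, these completions are valid centers.

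Otherwise it picks a guide $\pi\in\Pi$ whose estimates all exceed $d$, and branches.

- **Opening.** If there are fewer than $k$ candidates, add one with seed $\pi$ and all cuts floating. Try every shape with $q\le\min\{4d,n+1\}$.
- **Anchoring.** Choose a candidate whose seed has at most $8d$ adjacencies missing from $\pi$. Place one of its floating cuts on one of these adjacencies. Try all choices that result in a candidate.

Fix a solution. We claim that along some branch the candidates have distinct centers of this solution as completions, each within distance $d$ of the respective seed. Let $\sigma$ be a center within distance $d$ of the guide. If $\sigma$ has no candidate yet, an opening branch preserves the claim. Otherwise an anchoring branch does, by Lemma 9.

Every branch has at most $k$ openings and $4dk$ anchorings, so the branch above ends by accepting. An opening has $(d+1)^{O(d)}$ options and an anchoring has at most $32kd^2$. The search tree thus has $(k+d)^{O(kd)}$ nodes, each of which is processed in $O(kmn)$ time. ∎

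*Proof of Corollary 2.* For transpositions, apply Theorem 1 to $\operatorname{lb}$ and use Fact A.

For signed reversals, apply it to $\operatorname{dcj}$. A component that contributes exactly 1 to $\operatorname{dcj}$ is a lone cycle of length 2, which is oriented. Hence every hurdle contributes at least 2, and Fact B gives $\operatorname{dcj}\le\operatorname{rd}\le\frac32\operatorname{dcj}+1$. ∎

## 4 The Complexity of Transposition Center

We first describe the lock and the reduction from Clique. We then treat YES-instances and NO-instances separately.

### 4.1 The Lock

For nine elements $w_1,\dots,w_8,y$, let
$$\Gamma=(w_2\ y\ w_7)\,(w_8\ w_6\ w_4)\,(w_3\ w_1\ w_5).$$
Abbreviate $w_j$ by $j$. A cyclic permutation is *closed* if it induces the order $(1\,2\,3\,4\,5\,6\,7\,8\,y)$ on these elements. It is *open* if it induces $(1\,2\,3\,4\,y\,5\,6\,7\,8)$.

**Lemma 10.** *If $\sigma$ is closed, then none of the three factors of $\Gamma$ is legal. If $\sigma$ is open, then they are legal one after another. In both cases $\sigma\Gamma$ is cyclic.*

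*Proof.* By Observation 5, it suffices to consider the nine elements. In the closed order, none of the triples $(2,y,7)$, $(8,6,4)$, $(3,1,5)$ is in cyclic order, and the product with $\Gamma$ is $(1\,6\,5\,4\,y\,8\,7\,3\,2)$. From the open order, the three factors successively give
$$(1\,2\,5\,6\,7\,3\,4\,y\,8),\qquad(7\,3\,4\,1\,2\,5\,6\,y\,8),\qquad(7\,3\,2\,5\,4\,1\,6\,y\,8).\qquad ∎$$

### 4.2 The Reduction

Given $(G,K)$, set $d=K+7$ and $R=5K+43$.

**Elements.** The *band* of a symbol $v$ is the sequence $v^1v^2\cdots v^Rv^0$ of $R+1$ elements. We use three kinds of sequences.

- For $i\in[K]$, *ruler* $i$ consists of the bands of $f_{i,-1},f_{i,0},\dots,f_{i,N+1}$, in this order.
- For $i\in[K]$, *block* $X_i$ consists of the bands of $y_i$ and $z_i$, followed by a single element $x_i$.
- For $r\in[R]$, *workshop* $r$ is the following sequence, in which every element carries the superscript $r$:
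$$w_1w_2w_3w_4\ \ o_1o_2o_3o_4\ \ w_5w_6w_7w_8\ \ e_1\cdots e_6\ \ p_1\cdots p_K .$$

*Layer* $r$ is the set of elements with superscript $r$.

The *base* permutation $\beta$ has $K+1$ cycles. Its *main circle* lists all workshops and then all rulers, and each block forms a cycle of its own. Multiplying by the 2-cycle $(x_l\ u)$, for an element $u$ on another cycle, inserts $X_l$ directly after $u$.

**Tests.** The inputs are called *tests*. A test uses one layer $r\in[R]$, whose superscript we omit. It is specified by an index $i$, by *targets* $t_1,\dots,t_K$, and by four disjoint intervals $(\lambda_h,\mu_h]$ of the main circle. The test is
$$\tau=\beta\,\gamma\,\eta\,\Gamma,\qquad\gamma=\prod_{l=1}^K(x_l\ t_l),\qquad\eta=\prod_{h=1}^4(\lambda_h\ \mu_h\ o_h),$$
where $\Gamma$ is the lock with $y=y_i$. Thus $\gamma$ inserts each block at its target, and $\eta$ moves the four intervals to between $w_4$ and $w_5$.

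In every layer $r\in[R]$ we create the following tests.

- A **range test** for each $i\in[K]$ and each $Z\subseteq[K]\setminus\{i\}$. Its intervals are
$$(f_{i,0},f_{i,N}],\quad(e_1,e_2],\quad(e_3,e_4],\quad(e_5,e_6].$$
Its targets are $t_l=f_{i,l}$ for $l\in Z$, and $t_l=p_l$ otherwise.

- A **pair test** for all $i<j$ in $[K]$ and each non-edge $(a,b)$. Its intervals are
$$(f_{i,-1},f_{i,a-1}],\quad(f_{i,a},f_{i,N+1}],\quad(f_{j,-1},f_{j,b-1}],\quad(f_{j,b},f_{j,N+1}].$$
Its targets are $t_i=z_j$, and $t_l=p_l$ for $l\ne i$.

In every test, the $K+7$ factors of $\gamma\eta\Gamma$ have pairwise disjoint supports.

**Observation 11.** *Fix a test. Insert each block $X_l$ after $t_l$ or after a layer-0 element of ruler $l$. Then apply any subset of the factors of $\eta$. The result is cyclic and remains cyclic when multiplied by $\Gamma$.*

*Proof.* The only possible nesting of blocks is $X_i$ inside $X_j$, so the insertions give a cyclic permutation. The factors of $\eta$ move disjoint arcs to places outside these arcs. The runs $w_1\cdots w_4$ and $w_5\cdots w_8$ stay contiguous, so the result is open or closed. Lemma 10 applies. ∎

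In particular, every test is cyclic. Letting any one element play the role of $0$ gives an instance of Transposition Center.

### 4.3 From Cliques to Centers

**Lemma 12.** *If $G$ has a clique $\{a_1,\dots,a_K\}$, then some permutation is within distance $d$ of every test.*

*Proof.* Let $q_l=f^0_{l,a_l-1}$. For every $r\in[R]$, this element lies between $f^r_{l,a_l-1}$ and $f^r_{l,a_l}$. Put $\sigma=\beta\prod_l(x_l\ q_l)$.

For a test $\tau$, the permutation $\sigma^{-1}\tau$ is the product of $d$ disjoint 3-cycles. These are the four factors of $\eta$, the three factors of $\Gamma$, and the cycles $(x_l\ q_l)(x_l\ t_l)$, which move $X_l$ to its target. We order them so that each is legal.

First we open the lock.

- In a range test, $X_i$ lies in the first interval, and we move this interval.
- In a pair test with $a_i\neq a$, the block $X_i$ lies in one of the first two intervals, and we move that interval.
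- In a pair test with $a_i=a$, we have $a_j\ne b$ because $(a,b)$ is a non-edge. We move $X_i$ into $X_j$, and then move the interval containing $X_j$.

Now $y_i$ lies between $w_4$ and $w_5$, so by Lemma 10 we can apply the three factors of $\Gamma$. We then apply the remaining 3-cycles in any order. All intermediate permutations are cyclic by Observation 11. ∎

### 4.4 From Centers to Cliques

Let $\sigma$ be a cyclic permutation within distance $d$ of every test, and put $\alpha=\beta^{-1}\sigma$. For any test $\tau$,
$$|\operatorname{supp}\alpha|\le|\operatorname{supp}(\beta^{-1}\tau)|+|\operatorname{supp}(\tau^{-1}\sigma)|\le(2K+21)+3d<R.$$
Hence $\alpha$ fixes every element of some layer $r\in[R]$. From now on we use only the tests of this layer, and we omit the superscript.

Call a cycle of $\alpha$ *relevant* if it has length at least two or contains some $x_l$. For a relevant cycle $C$ and a given test, let $C^+$ consist of the elements of $C$ and the targets $t_l$ with $x_l\in C$.

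Since $\alpha$ fixes the targets, $\alpha^{-1}\gamma$ arises from $\alpha^{-1}$ by inserting $t_l$ after $x_l$ for every $l$. So the nontrivial cycles of
$$\sigma^{-1}\tau=\alpha^{-1}\gamma\,\eta\,\Gamma$$
are one cycle on each set $C^+$, together with the seven factors of $\eta\Gamma$.

**Lemma 13.** *Every test $\tau$ of layer $r$ satisfies $\operatorname{td}(\sigma,\tau)=\|\sigma^{-1}\tau\|/2$. Every relevant cycle $C$ has exactly one element $q(C)$ outside $\{x_1,\dots,x_K\}$.*

*Proof.* The base has $K+1$ cycles and $\sigma=\beta\alpha$ has one, so $\|\alpha\|\ge K$. Therefore
$$\|\sigma^{-1}\tau\|=\|\alpha\|+K+14\ge2d.$$
As $\operatorname{td}(\sigma,\tau)\le d$, Observation 6 gives the claimed equality and $\|\alpha\|=K$. It also shows that every $|C^+|$ is odd.

Let $\nu(C)$ be the number of elements of $C$ outside $\{x_1,\dots,x_K\}$. Then $\nu(C)\equiv|C^+|\pmod 2$, so $\nu(C)\ge1$. Summing over the relevant cycles gives
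$$K=\|\alpha\|=\sum_C(|C|-1)=K+\sum_C(\nu(C)-1).$$
Hence $\nu(C)=1$ for all $C$. ∎

Lemma 13 describes $\sigma$ completely. For each relevant $C$, the blocks $X_l$ with $x_l\in C$ are inserted consecutively after $q(C)$.

The element $q(C)$ may itself lie in a block. Passing repeatedly from a block to the place where it is inserted must lead to the main circle. Otherwise the blocks from which it does not would form a proper subset closed under $\sigma$. We call the element of the main circle reached in this way the *foot* of the block.

Feet belong to $\operatorname{supp}\alpha$, so they lie outside layer $r$. In $\sigma$ the elements of the main circle keep their order, and each is followed by exactly the blocks whose foot it is.

**Lemma 14.** *Consider a test of layer $r$ with index $i$, and let $I_h$ be the arc $(\lambda_h,\mu_h]$ of $\sigma$. Suppose that each set $C^+$ is contained in one of $I_1,\dots,I_4$ or is disjoint from all of them. Then $y_i\in I_1\cup\dots\cup I_4$.*

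*Proof.* Take a shortest sequence of transpositions from $\sigma$ to the test. By Lemma 13 and Observation 6, each move is a factor of $\eta$, is a factor of $\Gamma$, or is supported in some $C^+$. Moreover, all factors of $\Gamma$ occur.

Let $\sigma'$ be the permutation just before the first factor of $\Gamma$ is applied. Moves with disjoint supports commute, so $\sigma'=\sigma\eta'\theta$. Here $\eta'$ is a product of some factors of $\eta$, and $\theta$ maps each $C^+$ to itself and fixes everything else.

Since $\alpha$ fixes workshop $r$, this workshop is contiguous in $\sigma$. Let $A$ be the set of elements strictly between $w_4$ and $w_5$ in the cyclic permutation $\sigma\eta'$. It consists of $o_1,\dots,o_4$ and the arcs $I_h$ moved by $\eta'$.

No $C^+$ contains any $o_h$ or $w_j$. So by assumption each $C^+$ is contained in $A$ or disjoint from $A$. Thus $\theta(A)=A$, and $\theta$ fixes $w_1,\dots,w_8$. Consequently, the runs $w_1\cdots w_4$ and $w_5\cdots w_8$ are contiguous in $\sigma'$, and $\sigma'$ maps $A\cup\{w_4\}$ onto $A\cup\{w_5\}$.

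It follows that all elements strictly between $w_4$ and $w_5$ in $\sigma'$ belong to $A$. If $y_i\notin A$, then $\sigma'$ is closed, and by Lemma 10 the next move is not legal. Hence $y_i\in A$, and so $y_i$ lies in some $I_h$. ∎

**Lemma 15.** *The graph $G$ has a clique of size $K$.*

*Proof.* Fix $i\in[K]$. Let $Z$ be the set of all $l$ such that the foot of $X_l$ lies between $f_{i,0}$ and $f_{i,N}$. We claim that $i\in Z$.

Suppose not, and consider the range test for $i$ and $Z$. Its arc $I_1$ consists of the interval $(f_{i,0},f_{i,N}]$ of the main circle and the blocks indexed by $Z$. The other three arcs are $\{e_2\}$, $\{e_4\}$ and $\{e_6\}$.

All blocks of a relevant cycle $C$ have the same foot, and $q(C)$ is this foot or lies in a block with this foot. If the foot is in $I_1$, then so are the targets of these blocks, and $C^+\subseteq I_1$. Otherwise these targets are among $p_1,\dots,p_K$, and $C^+$ avoids all four arcs. Lemma 14 now places $y_i$ in one of the arcs, which contradicts $i\notin Z$.

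Thus, for every $i$, the foot of $X_i$ lies between $f_{i,a_i-1}$ and $f_{i,a_i}$ for some $a_i\in[N]$. Suppose that $(a_i,a_j)$ is a non-edge for some $i<j$, and consider the corresponding pair test. Its four intervals contain no foot and no target. Its arcs therefore contain no block and avoid every $C^+$. They also avoid $y_i$, which contradicts Lemma 14.

Hence $a_1,\dots,a_K$ are distinct and pairwise adjacent. ∎

*Proof of Theorem 3.* Lemmas 12 and 15 show that the reduction is correct. It produces $O(K^22^K+K^3N^2)$ permutations of length $O(K^2N)$ in $2^KN^{O(1)}$ time, and $d=K+7$. Both statements follow from the corresponding lower bounds for Clique. ∎

## 5 The Complexity of Reversal Center

### 5.1 Signed Permutations

We again reduce from Clique. By adding a universal vertex if necessary, we may assume that $K$ is even. Set $d=5K/2+7$ and $R=8K+29$.

The *band* of a symbol $v$ now has $2R+1$ elements, of which those in even positions are $v^1,\dots,v^R$. The identity permutation $\iota$ lists the bands of $f_{i,-1},\dots,f_{i,N+1}$ for $i=1,\dots,K$, followed by the bands of $e_1,\dots,e_7$. *Layer* $r$ is the set of adjacencies of $\iota$ that involve an element with superscript $r$. The layers are disjoint, and an adjacency between two bands belongs to none of them.

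The *shift* $(u,v)$ removes $u$ and reinserts it directly after a later element $v$. Its *span* is the interval of $\iota$ from the predecessor of $u$ to the successor of $v$. For each $r\in[R]$, we create the following inputs from $\iota$, omitting the superscript $r$.

- The **range input** performs the shifts $(f_{l,0},f_{l,N})$ for all $l\in[K]$, and flips the signs of $e_1,\dots,e_7$.
- For all $i<j$ and each non-edge $(a,b)$, a **pair input** performs the shifts $(f_{l,0},f_{l,N})$ for $l\notin\{i,j\}$, together with
$$(f_{i,-1},f_{i,a-1}),\quad(f_{i,a},f_{i,N+1}),\quad(f_{j,-1},f_{j,b-1}),\quad(f_{j,b},f_{j,N+1}).$$

The spans within one input are disjoint, and the input changes only adjacencies of layer $r$.

For an input $\pi$, let $S$ be its number of shifts and $F$ its number of flips. For a signed permutation $\sigma$, call a shift *missed* if $\sigma$ contains all adjacencies of $\iota$ inside its span. Let $U$ be the number of missed shifts of $\pi$.

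**Lemma 16.** *If $G$ has a clique $\{a_1,\dots,a_K\}$, then there is a center of radius $d$.*

*Proof.* Let $c_l$ be the adjacency between the bands of $f_{l,a_l-1}$ and $f_{l,a_l}$. Obtain $\sigma$ from $\iota$ by reversing the interval between $c_{2l-1}$ and $c_{2l}$ for each $l\in[K/2]$.

Every input $\pi$ contains all the adjacencies $c_l$. Let $\pi'$ arise from $\pi$ by the $K/2$ reversals at these same adjacencies. Then $\pi'$ differs from $\sigma$ by $F$ sign flips and, for each shift $(u,v)$, by moving $u$ next to $v$ and giving it the sign of $v$.

Moving an element while changing its sign takes at most two reversals: for an interval $B$,
$$u\,B\ \to\ (-B)(-u)\ \to\ B\,(-u),$$
and symmetrically for a move to the left. A third reversal restores the sign.

The span of a shift that is not missed contains exactly one $c_l$. So its two elements $u$ and $v$ have opposite signs in $\sigma$. Therefore
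$$\operatorname{rd}(\sigma,\pi)\le K/2+2S+F+U.$$

A range input has $S=K$, $F=7$ and $U=0$. A pair input has $S=K+2$ and $F=0$. It also has $U\le3$, since $a_i\ne a$ or $a_j\ne b$. In both cases the bound is at most $d$. ∎

**Lemma 17.** *If there is a center $\sigma$ of radius $d$, then $G$ has a clique of size $K$.*

*Proof.* Let $B$ be the set of adjacencies of $\iota$ that $\sigma$ lacks. Comparing with a range input gives $|B|\le(3K+14)+2d<R$. So $B$ avoids some layer $r$.

Put $\delta=\operatorname{dcj}(\sigma,\iota)$. Since $L\le2(L-1)$ for $L\ge2$, we have $|B|\le2\delta$.

Let $\pi$ be an input of layer $r$. Then $\sigma$ and $\pi$ change disjoint sets of adjacencies of $\iota$. The nontrivial cycles of their breakpoint graph are therefore those of $\sigma$ and $\iota$, one cycle of length 3 per shift, and one cycle of length 2 per flip.

The span of a missed shift is an interval of $\sigma$, possibly reversed, so its cycle is a hurdle. Fact B gives
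$$d\ge\operatorname{rd}(\sigma,\pi)\ge\delta+2S+F+U.\tag{2}$$

For the range input, (2) says that $\delta+U\le K/2$. Each of its $K-U$ shifts that are not missed has an element of $B$ in its span, so
$$K-U\le|B|\le2\delta\le K-2U.$$
Hence $U=0$, $|B|=K$ and $\delta=K/2$. In particular, $B$ has exactly one adjacency in each ruler $l$, and it lies between $f^r_{l,a_l-1}$ and $f^r_{l,a_l}$ for some $a_l\in[N]$.

Suppose that $(a_i,a_j)$ is a non-edge for some $i<j$. The corresponding pair input has $U=4$, so (2) gives
$$d\ge K/2+2(K+2)+4=d+1,$$
a contradiction. Thus $a_1,\dots,a_K$ form a clique. ∎

### 5.2 Unsigned Permutations

**Lemma 18.** *Signed Reversal Center reduces in polynomial time to unsigned Reversal Center with the same radius.*

*Proof.* We may assume $d\le2n$, since any two signed permutations are within this distance. Let $L=(2d+1)^2+1$. Replace each entry $a$ by the strip $(a,1),\dots,(a,L)$, written backwards if $a$ is negative. Expanding a signed center in the same way gives an unsigned center.

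Conversely, let $\sigma$ be an unsigned center. Say that the neighbors $(a,o)$ and $(a,o+1)$ have *offset* $o$. Split the $L-1$ offsets into $2d+1$ windows of $2d+1$ consecutive offsets.

A reversal separates at most two pairs of neighbors. So there is a window such that all pairs with an offset in it are neighbors in $\sigma$. For each $a$, the elements of these pairs form an increasing or a decreasing run of $\sigma$. The order and directions of these runs define a signed permutation $\hat\sigma$.

Consider a sequence of at most $d$ reversals from $\sigma$ to an expanded input $\pi$. There is an offset $o$ in the window such that no pair of offset $o$ is ever separated. Restricted to these pairs, the sequence consists of at most $d$ signed reversals and transforms $\hat\sigma$ into $\pi$. Hence $\hat\sigma$ is a signed center. ∎

*Proof of Theorem 4.* Lemmas 16 and 17 give a polynomial-time reduction from Clique to the signed problem with $d=O(K)$. Lemma 18 extends it to the unsigned problem. ∎

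## 6 Conclusion

The candidate-and-guide method extends from the Ulam metric to all cycle distances once cuts are allowed to float. For transpositions and reversals, placing the floating cuts is W[1]-hard. Exact centers then cannot be found substantially faster than by the $n^{O(d)}\cdot m$ brute-force search, unless ETH fails.

Our reductions only separate radius $d$ from radius $d+1$, while Corollary 2 loses a constant factor. Can radius $(1+\varepsilon)d$ be reached in FPT time for every fixed $\varepsilon>0$? Is even radius $d+1$ possible? For the breakpoint and double-cut-and-join distances, it would also be interesting to know whether a single center can be found in $2^{O(d)}(mn)^{O(1)}$ time.
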